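\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the rate of convergence for weighted Hermite variations of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ma and Nualart \cite{MN} on the rate at which weighted Hermite variations of a fractional Brownian motion approach their mixed Gaussian limit. Whatever the order of the variation, we integrate by parts against the test function only twice, and we estimate the resulting terms with one moment inequality. The argument needs just three derivatives of the test function and no negative moment of the limiting variance.
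\end{abstract}

\section{Introduction}

Let $B=\{B_t,\ t\in[0,1]\}$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, that is, a centered Gaussian process with
\[
E[B_sB_t]=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
Its normalized increments $X_k=n^H(B_{(k+1)/n}-B_{k/n})$, $0\le k\le n-1$, are standard normal, and $E[X_jX_k]=\rho(j-k)$, where
\[
\rho(k)=\tfrac12\left(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\right).
\]
Write $H_m(x)=(-1)^me^{x^2/2}\frac{d^m}{dx^m}e^{-x^2/2}$ for the Hermite polynomials. If $q\ge2$ and $H<1-\frac1{2q}$, the Breuer--Major theorem \cite{BM} shows that $n^{-1/2}\sum_kH_q(X_k)$ is asymptotically normal with variance $\sigma^2=q!\sum_{k\in\Z}\rho(k)^q$.

\medskip
A weight depending on the path makes the limiting variance random. Given $f:\R\to\R$, the \emph{weighted Hermite variation} of order $q$ is
\begin{equation}\label{Fn}
F_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(B_{k/n})H_q(X_k).
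\end{equation}
For $\frac1{2q}<H<1-\frac1{2q}$ and regular $f$, it converges stably to $S\eta$, where
\begin{equation}\label{S}
S=\Big(\sigma^2\int_0^1f^2(B_s)\,ds\Big)^{1/2}
\end{equation}
and $\eta$ is a standard normal variable independent of $B$. This result goes back to Nourdin, Nualart and Tudor \cite{NNT}; see \cite{NN10,LT} for other approaches. Nourdin, Nualart and Peccati \cite{NNP} found a rate of convergence for $q=2$, and asymptotic expansions for quadratic variations appear in \cite{NY,YY}. For general $q$, Ma and Nualart \cite{MN} obtained the rate $n^{\phi(H)}$, where
\begin{equation}\label{phi}
\phi(H)=\max\left\{-h,\ \tfrac12-qh\right\},\qquad h=\min\{H,1-H\}=\tfrac12-\left|H-\tfrac12\right|.
\end{equation}

\medskip
The proof in \cite{MN} first replaces $F_n$ by a Skorohod integral of order $q$. It then invokes the general bound of \cite{NNP} for such integrals, a sum indexed by partitions of $q$ that involves $2q+1$ derivatives of the test function. The derivatives of $S=\sqrt{S^2}$ are expanded by the Fa\`a di Bruno formula, which produces negative powers of $S$. The resulting terms are estimated by means of the Brascamp--Lieb inequality and several case distinctions. Our aim is to prove the theorem without these tools.

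\medskip
As in \cite{MN}, a function $g$ is said to have \emph{moderate growth} if $|g(x)|\le c_1\exp(c_2|x|^{c_3})$ for some positive constants with $c_3<2$. With $\gamma_t$ denoting the law $N(0,t)$, we put
\[
\|f\|_{N,p}=\sum_{i=0}^N\sup_{0\le t\le1}\|f^{(i)}\|_{L^p(\R,\gamma_t)}.
\]
Part (ii) of the following statement is \cite[Theorem 1.1]{MN}, including the form of its constant. It will be deduced from the stronger part (i).

\begin{thm}\label{main}
Let $q\ge2$ be an integer and let $\frac1{2q}<H<1-\frac1{2q}$. Let $f\in C^{2q}(\R)$ be such that $f,f',\dots,f^{(2q)}$ have moderate growth, and define $F_n$ and $S$ by \eqref{Fn} and \eqref{S}. There is a constant $C_{H,q}$, depending only on $H$ and $q$, such that the following holds for all $n\ge1$.
\begin{itemize}
\item[(i)] If $\varphi\in C^3(\R)$ and $\varphi',\varphi'',\varphi'''$ are bounded, then
\[
\big|E[\varphi(F_n)]-E[\varphi(S\eta)]\big|\le C_{H,q}\,n^{\phi(H)}\sum_{i=1}^3\|\varphi^{(i)}\|_\infty\|f\|_{2q,2i}^i.
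\]
\item[(ii)] Assume that $E\big[(\int_0^1f^2(B_s)\,ds)^{(1-q)\alpha}\big]<\infty$ for some $\alpha>1$, and let $1/\alpha+1/\beta=1$. If $\varphi\in C^{2q+1}(\R)$ and $\varphi,\varphi',\dots,\varphi^{(2q+1)}$ are bounded, then
\[
\big|E[\varphi(F_n)]-E[\varphi(S\eta)]\big|\le C_{H,f,q}\sup_{1\le i\le2q+1}\|\varphi^{(i)}\|_\infty\,n^{\phi(H)},
\]
where
\[
C_{H,f,q}=C_{H,q}\max\left\{\|f\|_{2q,2},\ E[S^{(2-2q)\alpha}]^{1/\alpha}\|f\|_{2q,(2q+2)\beta}^{2q+1}\right\}.
\]
\end{itemize}
\end{thm}

We keep the interpolation method of \cite{NNP} and make two changes. First, we compare $F_n$ with the sum obtained by replacing the variables $H_q(X_k)$ by independent $N(0,\sigma^2)$ variables. This sum is linear in the weights, so no square root is differentiated. Second, we integrate by parts twice instead of $q$ times. This leaves three error terms, each of which is again a weighted Hermite sum. The derivatives of $F_n$ are also sums of this kind, so the same inequality (Lemma \ref{key}) serves for both.

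\medskip
Several ingredients have precedents. Leaving part of a Hermite polynomial in the integrand is the shift device that Nualart and Zhou \cite{NZ} use for unweighted sums. Other ways of avoiding derivatives of $S$ are found in \cite[Proposition 3.1]{NNP} and in \cite{NY,Koike}. Lemma \ref{key} combines a special case of a product formula from \cite{NN10}, which we reprove, with Meyer's inequality, whose use for such sums is familiar from \cite{MN,NN20}. Steps 1 and 3 of our proof have counterparts in \cite[Section 3]{MN}. Meyer's inequality is the only non-elementary result that we quote.

\medskip
Section 2 collects the covariance estimates, the moment inequality and the interpolation bound. Theorem \ref{main} is proved in Section 3, which ends with a remark on the value of $H$ where the rate changes form.

\section{Preliminaries}

From now on $q$, $H$ and $f$ are as in Theorem \ref{main}, $n$ is fixed, and $C$ denotes a constant that depends only on $H$ and $q$. Unless a range is indicated, the indices $j,j',k$ run over $\{0,\dots,n-1\}$. We use the convention $0^0=1$ and the abbreviations
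\[
f_k=f(B_{k/n}),\qquad N_p=\|f\|_{2q,p},\qquad \eps=n^{-h},\qquad r_n=n^{\phi(H)}=\max\{\eps,\sqrt n\,\eps^q\}.
\]
The hypothesis on $H$ says that $2hq>1$. Note also that $n^{-1/2}\le\eps\le1$ and that $N_p$ is nondecreasing in $p$.

\subsection{Fractional Brownian motion}

Put $c_{k,j}=E[X_kB_{j/n}]$ and $w(m)=(1+|m|)^{-2h}$. Taylor's formula gives $|\rho(m)|\le C(1+|m|)^{2H-2}$. Hence
\begin{equation}\label{w}
|\rho(m)|\le Cw(m)\quad\text{for }m\in\Z,\qquad\qquad \eps^2\le w(m)\quad\text{for }|m|<n.
\end{equation}

\begin{lemma}\label{cov}
The following bounds hold.
\begin{itemize}
\item[(a)] $|c_{k,j}|\le2\eps$ for all $j,k$.
\item[(b)] For $s=1,\dots,q$,
\[
\sum_{|m|<n}|\rho(m)|^s\le C\min\left\{n\eps^2,\ \log(2n)+n\eps^{2s}\right\}.
\]
\item[(c)] For $i=0,\dots,q$ and all $k$,
\[
\sum_{j,j'}w(j-k)^i\,w(j'-k)^i\,w(j-j')^{q-i}\le C(1+n\eps^{2i}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
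(a) The number $2n^{-H}c_{k,j}$ is the difference of two increments of $x\mapsto|x|^{2H}$ over subintervals of $[-1,1]$ of length $1/n$. Each increment has absolute value at most $2n^{-\min\{2H,1\}}=2n^{-H}\eps$.

(b) The sum $\sum_{|m|<n}w(m)^s$ is at most $Cn\eps^{2s}$ if $2hs<1$, and at most $C\log(2n)$ otherwise. This gives the second bound. It also gives the first when $H\ne\frac12$, because $|\rho|^s\le|\rho|$ and $2h<1$. When $H=\frac12$, the sum in (b) equals $1=n\eps^2$.

(c) The case $i=0$ holds because $w^q$ is summable. Let $i\ge1$, and fix $\tau\in(0,1)$ with $2h(q-\tau)>1$. Write $x=w(j-k)$, $y=w(j'-k)$ and $z=w(j-j')$. By symmetry it suffices to sum over the pairs with $y\le x$, and for these
\[
x^iy^iz^{q-i}\le x^{i+\tau}y^{i-\tau}z^{q-i}\le x^{i+\tau}\left(y^{q-\tau}+z^{q-\tau}\right).
\]
The sum of the last bracket over $j'$ is at most $C$. Finally, $\sum_jx^{i+\tau}\le C$ if $2hi\ge1$, and $\sum_jx^{i+\tau}\le\sum_jx^i\le Cn\eps^{2i}$ if $2hi<1$.
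\end{proof}

\subsection{Malliavin calculus}

We need the calculus only in finite dimension. Let $\eta_0,\dots,\eta_{n-1}$ be independent standard normal variables, independent of $B$. Choose an orthonormal basis $\xi=(\xi_1,\dots,\xi_d)$ of the linear span of all the $X_k$ and $\eta_k$, and let $\HH=\R^d$. Then $X_k=\langle\xi,e_k\rangle$ and $\eta_k=\langle\xi,e_k'\rangle$ for unit vectors $e_k,e'_k\in\HH$. We have $\langle e_j,e_k\rangle=\rho(j-k)$, and the $e_k'$ are orthonormal and orthogonal to every $e_j$.

Let $\mathcal S^m$ be the algebra of random variables $G=g(\xi)$, where $g\in C^m(\R^d)$ and its partial derivatives up to order $m$ have moderate growth. Set $D^iG=\nabla^ig(\xi)\in\HH^{\otimes i}$ and
\[
D_vG=\langle DG,v\rangle,\qquad D_k=D_{e_k},\qquad \|G\|_{\DD^{M,p}}^p=\sum_{i=0}^ME\big[\|D^iG\|^p\big].
\]
Tensors carry the Hilbert--Schmidt norm, and the same notation is used for tensor-valued variables. The variable $B_{j/n}$ is linear in $\xi$, with a gradient of norm at most $1$. Therefore
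\begin{equation}\label{Df}
D_kX_j=\rho(j-k),\qquad D_kB_{j/n}=c_{k,j},\qquad \|f^{(r)}(B_{j/n})\|_{\DD^{M,p}}\le N_p\quad\text{if }r+M\le2q.
\end{equation}
The Leibniz rule and H\"older's inequality give
\begin{equation}\label{holder}
\|G_1\cdots G_i\|_{\DD^{M,2}}\le C_{M,i}\,\|G_1\|_{\DD^{M,2i}}\cdots\|G_i\|_{\DD^{M,2i}}.
\end{equation}
For a unit vector $v$, an integer $m\ge1$ and $G\in\mathcal S^1$, an integration by parts in the direction $v$ gives
\begin{equation}\label{ibp}
E\big[G\,H_m(\langle\xi,v\rangle)\big]=E\big[D_vG\,H_{m-1}(\langle\xi,v\rangle)\big].
\end{equation}
The divergence $\delta^s$ is the adjoint of $D^s$, so that $E[G\,\delta^s(u)]=E[\langle D^sG,u\rangle]$, and $\delta^0$ is the identity. Meyer's inequality states that, for $1<p<\infty$ and every $\HH^{\otimes s}$-valued $u$ with components in $\mathcal S^{M+s}$,
\begin{equation}\label{meyer}
\|\delta^s(u)\|_{\DD^{M,p}}\le C_{M,s,p}\,\|u\|_{\DD^{M+s,p}};
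\end{equation}
see \cite[Proposition 1.5.7]{Nualart}, or \cite[Section 2.2]{NNP} for this form. The constants in \eqref{holder} and \eqref{meyer} do not depend on $d$.

\begin{lemma}\label{key}
Let $m,M\ge0$ be integers, let $p\ge2$, let $v_j\in\HH$ be unit vectors and let $U_j\in\mathcal S^{M+m}$. Then
\[
\sum_jU_jH_m(\langle\xi,v_j\rangle)=\sum_{s=0}^mR_s,\qquad\text{where}\quad R_0=\sum_jD_{v_j}^mU_j
\]
and, for $0\le s\le m$,
\[
\|R_s\|_{\DD^{M,p}}^2\le C_{m,M,p}\sum_{j,j'}a_{j,s}\,a_{j',s}\,|\langle v_j,v_{j'}\rangle|^s,\qquad a_{j,s}=\|D_{v_j}^{m-s}U_j\|_{\DD^{M+s,p}}.
\]
\end{lemma}

\begin{proof}
Put $V_{j,s}=D_{v_j}^{m-s}U_j$ and $u_s=\sum_jV_{j,s}\,v_j^{\otimes s}$. For $G=g(\xi)$ with $g\in C_c^\infty(\R^d)$, formula \eqref{ibp} and the Leibniz rule yield
\[
\sum_jE\big[GU_jH_m(\langle\xi,v_j\rangle)\big]=\sum_jE\big[D_{v_j}^m(GU_j)\big]=\sum_{s=0}^m\binom msE\big[\langle D^sG,u_s\rangle\big].
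\]
So the decomposition holds with $R_s=\binom ms\delta^s(u_s)$. For $0\le i\le M+s$,
\[
\|D^iu_s\|^2=\sum_{j,j'}\langle D^iV_{j,s},D^iV_{j',s}\rangle\,\langle v_j,v_{j'}\rangle^s .
\]
By the Minkowski and Cauchy--Schwarz inequalities, the $L^{p/2}$ norm of this variable is at most $\sum_{j,j'}a_{j,s}a_{j',s}|\langle v_j,v_{j'}\rangle|^s$. Now apply \eqref{meyer}.
\end{proof}

\subsection{Interpolation with a mixture of Gaussian laws}

For $\theta\in[0,\pi/2]$, define
\[
Z_n=\frac\sigma{\sqrt n}\sum_kf_k\eta_k,\qquad S_n^2=\frac{\sigma^2}n\sum_kf_k^2,\qquad Y=F_n\sin\theta+Z_n\cos\theta .
\]
Given $B$, the law of $Z_n$ is $N(0,S_n^2)$. The three weighted Hermite sums mentioned in the introduction are
\[
T_i=\frac1{\sqrt n}\sum_kU_{i,k}\,H_{q-2}(X_k),\qquad i=1,2,3,
\]
with the weights
\begin{equation}\label{U}
U_{1,k}=D_k^2f_k,\qquad U_{2,k}=2D_kf_k\,D_kY+f_k\,D_k^2Y,\qquad U_{3,k}=f_k\,(D_kY)^2 .
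\end{equation}

\begin{prop}\label{interp}
For $\varphi$ as in Theorem \ref{main}(i),
\begin{align*}
\big|E[\varphi(F_n)]-E[\varphi(S\eta)]\big|&\le\tfrac12\|\varphi''\|_\infty E|S_n^2-S^2|\\
&\hspace{-4em}+\sup_\theta\Big(\|\varphi'\|_\infty E|T_1|+\|\varphi''\|_\infty E|T_2-S_n^2\sin\theta|+\|\varphi'''\|_\infty E|T_3|\Big).
\end{align*}
\end{prop}

\begin{proof}
The function $t\mapsto E[\varphi(\sqrt t\,\eta)]$ has derivative $\frac12E[\varphi''(\sqrt t\,\eta)]$. Conditioning on $B$, we see that the first term on the right bounds $|E[\varphi(Z_n)]-E[\varphi(S\eta)]|$.

Gaussian integration by parts, again conditionally on $B$, gives $E[Z_n\varphi'(Y)]=\cos\theta\,E[S_n^2\varphi''(Y)]$. Hence
\[
\frac d{d\theta}E[\varphi(Y)]=\cos\theta\,\Big(E[F_n\varphi'(Y)]-\sin\theta\,E[S_n^2\varphi''(Y)]\Big).
\]
Two applications of \eqref{ibp} and the chain rule show that
\[
E[F_n\varphi'(Y)]=\frac1{\sqrt n}\sum_kE\Big[D_k^2\big(f_k\varphi'(Y)\big)H_{q-2}(X_k)\Big]=\sum_{i=1}^3E\big[\varphi^{(i)}(Y)\,T_i\big].
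\]
Integrating over $\theta\in[0,\pi/2]$, we find that the supremum bounds $|E[\varphi(F_n)]-E[\varphi(Z_n)]|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We apply Lemma \ref{key} first to the derivatives of $Y$ and then to the sums $T_i$. All estimates are uniform in $k$ and $\theta$.

\medskip\noindent
{\it Step 1.}\quad We show that, for $1\le\ell\le q$ and $p\in\{2,4,6\}$,
\begin{equation}\label{DY}
\|D_k^\ell Y\|_{\DD^{q-\ell,p}}\le CN_p\,(\eps^\ell+n^{-1/2}),
\end{equation}
and that
\begin{equation}\label{DqY}
\Big\|D_k^qY-\frac{q!\sin\theta}{\sqrt n}\sum_jf_j\,\rho(j-k)^q\Big\|_{L^2}\le CN_2\,n^{-1/2}r_n .
\end{equation}

Since $H_m'=mH_{m-1}$, the Leibniz rule gives
\[
D_k^\ell F_n=\sum_{i=0}^\ell\binom\ell i\frac{q!}{(q-i)!}\,A_i,\qquad A_i=\frac1{\sqrt n}\sum_j\rho(j-k)^i\,(D_k^{\ell-i}f_j)\,H_{q-i}(X_j).
\]
Use Lemma \ref{key} with $v_j=e_j$, $m=q-i$, $M=q-\ell$ and $U_j=\rho(j-k)^iD_k^{\ell-i}f_j$. Here
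\[
D_j^{q-i-s}U_j=\rho(j-k)^i\,c_{k,j}^{\ell-i}\,c_{j,j}^{q-i-s}\,f^{(\ell+q-2i-s)}(B_{j/n}),
\]
and the $\DD^{q-\ell+s,p}$ norm of this variable involves at most $2q-2i$ derivatives of $f$. By \eqref{w}, \eqref{Df} and Lemma \ref{cov}(a), we get $a_{j,s}\le CN_p\,w(j-k)^i\eps^{\ell-i}\eps^{q-i-s}$. Moreover, \eqref{w} implies $\eps^{2(q-i-s)}|\rho(j-j')|^s\le Cw(j-j')^{q-i}$. Lemma \ref{cov}(c) therefore yields
\begin{equation}\label{A}
\|A_i\|_{\DD^{q-\ell,p}}\le CN_p\,\frac{\eps^{\ell-i}}{\sqrt n}\,(1+n\eps^{2i})^{1/2}\le CN_p\,(\eps^\ell+\eps^{\ell-i}n^{-1/2}).
\end{equation}

For $D_k^\ell Z_n=\sigma n^{-1/2}\sum_j(D_k^\ell f_j)\,\eta_j$, use Lemma \ref{key} with the orthonormal vectors $v_j=e_j'$, $m=1$, $M=q-\ell$ and $U_j=D_k^\ell f_j$. Now $a_{j,0}=0$ and $a_{j,1}\le CN_p\eps^\ell$, so
\begin{equation}\label{DZ}
\|D_k^\ell Z_n\|_{\DD^{q-\ell,p}}\le CN_p\,\eps^\ell .
\end{equation}
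Together, \eqref{A} and \eqref{DZ} prove \eqref{DY}. For $\ell=q$, the term subtracted in \eqref{DqY} is $q!\,A_q\sin\theta$. The other terms of $D_k^qY$ have $L^2$ norm at most $CN_2(\eps^q+\eps n^{-1/2})\le CN_2\,n^{-1/2}r_n$, which proves \eqref{DqY}.

\medskip\noindent
{\it Step 2.}\quad Let $\Gamma_n=\frac{q!}n\sum_{j,k}f_jf_k\,\rho(j-k)^q$. We show that
\begin{equation}\label{T}
E|T_1|\le CN_2\,r_n,\qquad E|T_2-\Gamma_n\sin\theta|\le CN_4^2\,r_n,\qquad E|T_3|\le CN_6^3\,r_n .
\end{equation}

Fix $i\in\{1,2,3\}$ and $0\le s\le q-2$. By \eqref{U} and the Leibniz rule, $D_k^{q-2-s}U_{i,k}$ is a sum of at most $C$ products of $i$ factors,
\[
P=D_k^{\ell_0}f_k\prod_{\nu=1}^{i-1}D_k^{\ell_\nu}Y,\qquad \ell_0+\dots+\ell_{i-1}=q-s,
\]
where $\ell_0\ge0$ and $\ell_\nu\ge1$ for $\nu\ge1$. Since $s\le q-\ell_\nu$, we may combine \eqref{holder} with \eqref{Df} and \eqref{DY} to obtain
\begin{equation}\label{P}
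\|P\|_{\DD^{s,2}}\le CN_{2i}^i\,\eps^{\ell_0}\prod_{\nu=1}^{i-1}(\eps^{\ell_\nu}+n^{-1/2})\le CN_{2i}^i\,(\eps^{q-s}+n^{-1/2}).
\end{equation}
Lemma \ref{key}, with $v_k=e_k$, $m=q-2$, $M=0$ and $p=2$, writes $T_i=n^{-1/2}\sum_{s=0}^{q-2}R_s$. For $1\le s\le q-2$, it follows from \eqref{P} and Lemma \ref{cov}(b) that
\begin{align}
\frac1nE[R_s^2]&\le CN_{2i}^{2i}\,(\eps^{2(q-s)}+n^{-1})\sum_{|m|<n}|\rho(m)|^s\notag\\
&\le CN_{2i}^{2i}\,\big(\eps^4\log(2n)+n\eps^{2q}+\eps^2\big)\le CN_{2i}^{2i}\,r_n^2 .\label{Rs}
\end{align}

It remains to treat $R_0=\sum_kD_k^{q-2}U_{i,k}$, which consists of the products $P$ with $s=0$. For each $k$, the product $f_kD_k^qY$ occurs exactly once when $i=2$, and does not occur otherwise. By \eqref{DqY} and the Cauchy--Schwarz inequality,
\[
E\Big|\frac1{\sqrt n}\sum_kf_kD_k^qY-\Gamma_n\sin\theta\Big|\le CN_2^2\,r_n .
\]
For any other product, multiply out the middle expression in \eqref{P}. Each term containing a factor $n^{-1/2}$ then has a second factor that is at most $\eps$, so
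\[
\|P\|_{L^2}\le CN_{2i}^i\,(\eps^q+\eps n^{-1/2})\le CN_{2i}^i\,n^{-1/2}r_n .
\]
After summation over $k$ and division by $\sqrt n$, these products contribute at most $CN_{2i}^i\,r_n$. This proves \eqref{T}.

\medskip\noindent
{\it Step 3.}\quad We show that
\begin{equation}\label{var}
E|S_n^2-S^2|+E|\Gamma_n-S_n^2|\le CN_4^2\,r_n .
\end{equation}

We have $f(B_t)-f(B_s)=(B_t-B_s)\int_0^1f'(uB_t+(1-u)B_s)\,du$, and the argument of $f'$ is a centered Gaussian variable of variance at most $1$. Hence
\begin{equation}\label{incr}
\|f(B_t)-f(B_s)\|_{L^2}\le CN_4\,|t-s|^H .
\end{equation}
Thus $E|f^2(B_t)-f^2(B_s)|\le CN_4^2|t-s|^H$, which gives $E|S_n^2-S^2|\le CN_4^2\,n^{-H}\le CN_4^2\,r_n$.

Next, set $f_j=0$ for $j\notin\{0,\dots,n-1\}$. By the definition of $\sigma^2$,
\[
\Gamma_n-S_n^2=q!\sum_{m\in\Z}\rho(m)^q\,\Delta_m,\qquad \Delta_m=\frac1n\sum_kf_k\,(f_{k+m}-f_k).
\]
There are at most $\min\{|m|,n\}$ indices $k$ with $k+m\notin\{0,\dots,n-1\}$, and \eqref{incr} applies to the others. With $\kappa=-\phi(H)\in(0,H]$, we obtain
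\[
E|\Delta_m|\le CN_4^2\,\min\{1,|m|/n\}^H\le CN_4^2\,(|m|/n)^\kappa=CN_4^2\,|m|^\kappa r_n .
\]
The series $\sum_mw(m)^q|m|^\kappa$ converges, because $2hq-\kappa\ge hq+\frac12>1$. This proves \eqref{var}. Part (i) of the theorem follows by inserting \eqref{T} and \eqref{var} in Proposition \ref{interp}.

\medskip\noindent
{\it Step 4.}\quad To deduce part (ii), put $a=N_2$, $b=N_{(2q+2)\beta}$ and $K=E[S^{(2-2q)\alpha}]^{1/\alpha}$. The moment assumption forces $a>0$, and $a\le N_4\le N_6\le b$. Since $E[S^2]\le Ca^2$, Jensen's inequality gives $a^{2-2q}\le CK$. Therefore
\[
b^3\le\frac{b^4}a\le b^3\Big(\frac ba\Big)^{2q-2}\le CKb^{2q+1}\qquad\text{and}\qquad b^2\le\max\Big\{a,\frac{b^4}a\Big\}.
\]
It follows that $N_2+N_4^2+N_6^3\le C\max\{a,Kb^{2q+1}\}$, so (i) implies (ii). \qed

\bigskip\noindent
{\bf Remark.}
A single integration by parts in Proposition \ref{interp} would add the value $s=q-1$ to \eqref{Rs}, and with it the quantity $\eps^2\sum_{|m|<n}|\rho(m)|^{q-1}$. For $q\ge3$, at the transition point $H=1-\frac1{2q-2}$, this quantity has order $r_n^2\log n$. The second integration by parts removes the logarithm.

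The same logarithm appears if $F_n$ is first replaced by a Skorohod integral. For example, let $q=3$, $H=\frac34$ and $f(x)=x$. Then
\[
F_n-\delta^3\Big(\frac1{\sqrt n}\sum_kf_k\,e_k^{\otimes3}\Big)=\frac3{\sqrt n}\sum_kc_{k,k}H_2(X_k).
\]
The numbers $c_{k,k}$ are nonnegative, and of order $\eps=r_n$ for $k\ge n/2$, while $\rho(m)^2$ has order $1/|m|$. So this difference has variance of order $r_n^2\log n$. At this value of $H$, the $L^2$ estimate in Step 1 of \cite{MN} thus needs an extra factor $\sqrt{\log n}$. The proof above makes no such replacement, and shows that the theorem holds there as stated.

\end{document}
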